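\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{A short proof of the multifractal spectrum for precise rates of decay in homogeneous fragmentations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a conservative homogeneous fragmentation of the unit interval, consider the points whose fragment has, asymptotically, a length between $ae^{-vt}$ and $be^{-vt}$. Krell \cite{krell} determined the Hausdorff dimension of this set by means of an additive martingale and a spine decomposition. We give a short proof of her theorem, based on one first moment estimate and on percolation in a forest of fragments.
\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. } 60J25, 60J80, 28A80.

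\section{Introduction.}

Fragmentation processes describe objects that break apart at random as time passes, for instance polymer chains or crushed minerals. The book \cite{berbook} gives an account of the theory. This note is about the locations where the size of the fragment follows a prescribed exponential up to bounded factors.

Informally, in a homogeneous interval fragmentation $(F(t),t\geq0)$ the interval $(0,1)$ breaks into open subintervals of total length one, and each piece goes on breaking like an independent rescaled copy of the whole. Write $I_x(t)$ for the piece containing $x$ at time $t$, and $|I_x(t)|$ for its length. At a uniformly chosen point, $-\log|I_x(t)|$ is a subordinator (Bertoin \cite{ber01}), so almost all points share the same exponential rate of decay. Berestycki \cite{be} found the Hausdorff dimension of the set of points where $t^{-1}\log|I_x(t)|\to-v$. Krell \cite{krell} studied, for $v>0$ and $0<a<b$, the smaller set
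\begin{equation}\label{G}
G_{(v,a,b)}:=\Big\{x\in(0,1):\ a\leq\liminf_{t\to\infty}e^{vt}|I_x(t)|\leq\limsup_{t\to\infty}e^{vt}|I_x(t)|\leq b\Big\}.
\end{equation}
She proved that, almost surely, it is empty if $\rho>v$ and has dimension $1-\rho/v$ if $\rho<v$. Here $\rho$ is the decay rate of the probability that a certain L\'evy process stays in an interval of length $\log(b/a)$. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{main} below.

The difficult part is the lower bound on the dimension. In \cite{krell}, an additive martingale is shown to be bounded in $L^2$ by a spine decomposition, and then to have a positive limit on survival. This gives the almost sure growth rate of the number of confined fragments. A Galton--Watson tree is extracted, and its dimension is bounded with Kolmogorov's criterion. Lastly, a growth estimate of Bertoin and Rouault (see \cite{berrou}) turns a positive probability into probability one. Krell and Rouault \cite{krro} later gave a corrected proof of the $L^2$ bound, again by the spine method. We know of no other route to the theorem.

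Our proof uses no martingale, no second moment and no almost sure growth rate. We cut time into long blocks. In each block we select the fragments for which $vt+\log|I_x(t)|$ has stayed confined \emph{and has made a small step towards the middle of} $[\log a,\log b]$. The resulting forest has only two offspring laws, both bounded, and their means are given by a first moment computation. Every infinite line of descent ends up in the right window, wherever it starts. We may therefore use as roots all the infinitely many fragments present at a given time, and this yields the almost sure statement directly. Apart from the basic properties of fragmentations, the only result we import is a theorem of Bertoin \cite{ber97} on a single L\'evy process, which is also the starting point of \cite{krell}.

The ingredients have a long history. The first moment computation and the upper bound are essentially those of \cite{krell}. Trees built from time blocks are classical for branching random walks \cite{big}, and are used in \cite{be,krell}. Prescribing the endpoint of each block is a standard device in small deviation estimates \cite{mog}. Bounding a dimension from below by an independent percolation is an idea of Hawkes \cite{haw} and Lyons \cite{lyons}. For Markov chains indexed by a fixed tree, a criterion analogous to $\rho<v$ is due to Benjamini and Peres \cite{bepe}. What we add is the combination of these ideas through the selection rule above.

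Section~\ref{prelim} collects what we need on fragmentations and L\'evy processes. Section~\ref{moment} contains the first moment estimate. The theorem is stated and proved in Section~\ref{dimension}.

\section{Preliminaries.}\label{prelim}

\subsection{Interval fragmentations.}

Let $F=(F(t),t\geq0)$ be a conservative homogeneous interval fragmentation (see \cite{ba,be}), taken in its right-continuous version, with natural filtration $(\mathcal F_t)$. The $F(t)$ are open sets of Lebesgue measure one which decrease with $t$, and $F(0)=(0,1)$. The components of $F(t)$ are called \emph{fragments}. We put $I_x(t)=\emptyset$ if $x\notin F(t)$.

For a fragment $I$ of $F(t)$, let $g_I$ be the increasing affine map from $(0,1)$ onto $I$, and set
$$F^I(s):=g_I^{-1}\big(F(t+s)\cap I\big),\qquad s\geq0.$$
The \emph{branching property} says that, given $\mathcal F_t$, the processes $F^I$ are independent copies of $F$.

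We fix $v>0$ throughout and define
$$X_x(t):=vt+\log|I_x(t)|\in[-\infty,\infty).$$
If $I$ is a fragment of $F(t)$ and $s\leq t$, then $X_x(s)$ is the same for all $x\in I$, and we denote it by $X_I(s)$. A superscript $I$ indicates an object built from $F^I$ in place of $F$. Thus
\begin{equation}\label{add}
X_{g_I(y)}(t+s)=X_I(t)+X^I_y(s),\qquad y\in(0,1),\ s\geq0.
\end{equation}

\subsection{The tagged fragment.}

Let $V$ be uniform on $(0,1)$ and independent of $F$. By \cite{ber01}, the process $\xi(t):=-\log|I_V(t)|$ is a subordinator, without drift or killing since $F$ is conservative. We call $\kappa$ its Laplace exponent. Our only hypothesis, in force from now on, is that
\begin{equation}\label{ac}
\text{the law of $\xi(t)$ is absolutely continuous for every $t>0$.}
\end{equation}

\begin{rk}
The hypothesis of \cite{krell} is a sufficient condition for (\ref{ac}), obtained there from a theorem of Tucker \cite{tuc}. Let $\nu_1$ be the image of the dislocation measure under the length of the largest piece. The condition is that the absolutely continuous part of $\nu_1$ gives infinite mass to $(1-\epsilon,1]$ for all $\epsilon>0$. We quote it from Assumption~A of \cite{krro}, as the interval is misprinted in formula (7) of \cite{krell}.
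\end{rk}

\begin{lemma}\label{infinite}
For each $t>0$, the set $F(t)$ has infinitely many fragments a.s.
\end{lemma}

\begin{proof}
For $s>0$, the event $F(s)=(0,1)$ forces $\xi(s)=0$, so it has probability zero by (\ref{ac}). Having full measure, $F(s)$ thus has at least two fragments a.s. By the branching property at the multiples of $t/k$, the set $F(t)$ has at least $2^k$ fragments a.s., for every $k$.
\end{proof}

\subsection{A L\'evy process in a finite interval.}

The L\'evy process $Y_t:=X_V(t)=vt-\xi(t)$ has no positive jumps and is not monotone. Its Laplace exponent is $\psi(\lambda)=v\lambda-\kappa(\lambda)$. Its scale function $W$ is the continuous function on $[0,\infty)$ whose Laplace transform equals $1/\psi(\lambda)$ for large $\lambda$. It is increasing, and positive on $(0,\infty)$. For $q\in\mathbb R$ and $\beta>0$, set
$$W^{(q)}(x):=\sum_{k\geq0}q^kW^{*(k+1)}(x),\qquad
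\rho_\beta:=\inf\{q\geq0:\ W^{(-q)}(\beta)=0\},$$
where $*$ denotes convolution. Since $W^{*(k+1)}(x)\leq x^kW(x)^{k+1}/k!$, the function $W^{(q)}(x)$ is entire in $q$ and jointly continuous in $(q,x)$.

The following statement is contained in Theorem~2 of \cite{ber97}, which applies to $Y$ because of (\ref{ac}).

\begin{theorem}[Bertoin]\label{bertoin}
Let $\beta>0$.
\begin{enumerate}
\item The number $\rho_\beta$ belongs to $(0,\infty)$ and is a simple zero of $q\mapsto W^{(-q)}(\beta)$. The function $W^{(-\rho_\beta)}$ is positive on $(0,\beta)$.
\item There is a constant $c_\beta>0$ such that, for each $y\in(0,\beta)$, the measures
$$e^{\rho_\beta t}\,\mathbb P\big(y+Y_t\in dz,\ \ y+Y_s\in(0,\beta)\ \ \forall s\leq t\big)$$
on $(0,\beta)$ converge weakly to $c_\beta W^{(-\rho_\beta)}(y)\,W^{(-\rho_\beta)}(\beta-z)\,dz$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The next fact is due to Lambert \cite{lam} (see also \cite{krro}). We include its short proof.

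\begin{lemma}\label{cont}
The map $\beta\mapsto\rho_\beta$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
The function $q\mapsto W^{(-q)}(\beta)$ is positive at $0$, and its first zero $\rho_\beta$ is simple. So for small $\delta>0$ it is positive on $[0,\rho_\beta-\delta]$ and negative at $\rho_\beta+\delta$. By joint continuity, both properties persist for $\beta'$ close to $\beta$, and then $|\rho_{\beta'}-\rho_\beta|\leq\delta$.
\end{proof}

\section{A first moment estimate.}\label{moment}

Let $D$ be a bounded open interval containing $0$, of length $|D|$, and let $B\subset D$ be a non-empty open interval. We say that a fragment $I$ of $F(t)$ is \emph{$(D,B)$-good} if
$$X_I(s)\in D\ \text{ for all }s\leq t,\qquad\text{and}\qquad X_I(t)\in B.$$
Let $N_t(D,B)$ be the number of these fragments.

\begin{proposition}\label{first}
We have $N_t(D,B)\leq e^{vt-\inf D}$, and
$$\lim_{t\to\infty}e^{-(v-\rho_{|D|})t}\,\mathbb E\big(N_t(D,B)\big)\ \text{ exists in }(0,\infty).$$
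\end{proposition}

\begin{proof}
The function $x\mapsto1/|I_x(t)|=e^{vt-X_x(t)}$ has integral one over each fragment of $F(t)$. Hence
$$N_t(D,B)=\int_0^1e^{vt-X_x(t)}\,\mathbf 1_{\{X_x(t)\in B,\ X_x(s)\in D\ \forall s\leq t\}}\,dx.$$
This gives the bound, and also
$$\mathbb E\big(N_t(D,B)\big)=e^{vt}\,\mathbb E\Big(e^{-Y_t}\mathbf 1_B(Y_t)\,\mathbf 1_{\{Y_s\in D\ \forall s\leq t\}}\Big).$$
Apply Theorem~\ref{bertoin} with $\beta=|D|$ and $y=-\inf D$. The measures $e^{\rho_{|D|}t}\,\mathbb P(Y_t\in dz,\ Y_s\in D\ \forall s\leq t)$ converge weakly to a finite measure with a positive density on $D$. The function $e^{-z}\mathbf 1_B(z)$ is bounded and has at most two discontinuities, so its integrals converge to a finite positive limit.
\end{proof}

\section{The Hausdorff dimension.}\label{dimension}

Fix $0<a<b$, and set
$$\ell:=\log(b/a),\qquad m:=\log\sqrt{ab},\qquad\rho:=\rho_\ell.$$
The set (\ref{G}) can then be written as
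$$G:=G_{(v,a,b)}=\Big\{x\in(0,1):\ \limsup_{t\to\infty}|X_x(t)-m|\leq\ell/2\Big\}.$$
We write $\dim$ for Hausdorff dimension and $\mathcal H^\alpha$ for $\alpha$-dimensional Hausdorff measure. In particular $\mathcal H^0$ is the counting measure. Here is Theorem~3 of \cite{krell}.

\begin{theorem}[Multifractal spectrum]\label{main}
Suppose that (\ref{ac}) holds.
\begin{itemize}
\item If $\rho>v$, then $G_{(v,a,b)}=\emptyset$ a.s.
\item If $\rho<v$, then $\dim G_{(v,a,b)}=1-\rho/v$ a.s.
\end{itemize}
\end{theorem}

We deduce it from two propositions. The first one is a covering argument.

\begin{proposition}\label{upper}
If $\alpha\geq0$ and $\alpha>1-\rho/v$, then $\mathcal H^\alpha(G)=0$ a.s.
\end{proposition}

\begin{proof}
By Lemma~\ref{cont}, choose $\beta>\ell$ with $\alpha v>v-\rho_\beta$. For a rational $r\in(0,\beta)$, let $D_r:=(-r,\beta-r)$ and
$$\Lambda_r:=\{x\in(0,1):\ X_x(s)\in D_r\ \ \forall s\geq0\}.$$
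For each integer $n$, the set $\Lambda_r$ is covered by $N_n(D_r,D_r)$ intervals of length at most $e^{\beta-vn}$. By Proposition~\ref{first}, the series $\sum_ne^{-\alpha vn}N_n(D_r,D_r)$ has finite mean, so its terms tend to zero a.s. Hence $\mathcal H^\alpha(\Lambda_r)=0$ a.s. (When $\alpha=0$, the cover is eventually empty.)

Now let $x\in G$. For a large enough integer $k$, the values $X_x(k+s)-X_x(k)$, $s\geq0$, lie in a compact interval of length less than $\beta$ which contains $0$. They therefore lie in some $D_r$. By (\ref{add}), this means that $x\in g_I(\Lambda^I_r)$, where $I=I_x(k)$. There are countably many triples $(k,I,r)$, and by the branching property all the sets $g_I(\Lambda_r^I)$ are a.s.\ $\mathcal H^\alpha$-null.
\end{proof}

\begin{proposition}\label{lower}
If $0<\alpha<1-\rho/v$, then $\mathcal H^\alpha(G)>0$ a.s.
\end{proposition}

\begin{proof}
By Lemma~\ref{cont}, choose $\eta\in(0,\ell/8)$ with $\alpha v<v-\rho_{\ell-4\eta}$. Let
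$$D:=(-\ell/2+2\eta,\ \ell/2-2\eta),\qquad B_+:=(\eta,2\eta),\qquad B_-:=(-2\eta,-\eta),$$
so that $|D|=\ell-4\eta$ and $B_\pm\subset D$. By Proposition~\ref{first}, we can fix $\tau>0$ so large that, with $p:=e^{-\alpha v\tau}$, the two bounded variables $N_\pm:=N_\tau(D,B_\pm)$ satisfy
\begin{equation}\label{super}
p\,\mathbb E(N_+)>1\qquad\text{and}\qquad p\,\mathbb E(N_-)>1.
\end{equation}
There are three steps. We build a forest of fragments, show that it survives percolation with parameter $p$, and deduce a lower bound for every cover of $G$.

\medskip
\noindent$\star$ \emph{The forest.} The vertices of generation $n\geq1$ will be certain fragments $I$ of $F(n\tau)$. For such a vertex we put
$$z(I):=X_I(n\tau)-m.$$
The first generation consists of \emph{all} the fragments of $F(\tau)$, which we call roots. The children of a vertex $I$ are the images under $g_I$ of
\begin{itemize}
\item the $(D,B_+)$-good fragments of $F^I(\tau)$, if $z(I)\leq0$;
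\item the $(D,B_-)$-good fragments of $F^I(\tau)$, if $z(I)>0$.
\end{itemize}
A \emph{line} is a finite or infinite sequence of vertices, each a child of the previous one. Let $E$ be the countable set of all endpoints of vertices.

Let $J$ be a child of a vertex $I$ of generation $n$. By (\ref{add}), we obtain $z(J)$ from $z(I)$ by a step in the direction of $0$, of size between $\eta$ and $2\eta$. Thus
\begin{equation}\label{steer}
|z(J)|\leq\max\big(|z(I)|-\eta,\ 2\eta\big).
\end{equation}
By (\ref{add}) and the choice of $D$, we also have
\begin{equation}\label{block}
|X_x(t)-m|\leq|z(I)|+\ell/2-2\eta\qquad\text{for }x\in J,\ \ n\tau\leq t\leq(n+1)\tau.
\end{equation}
We draw two consequences.
\begin{enumerate}
\item[(i)] For each root $R$, there is $C_R<\infty$ such that, for all $n$, the vertices of generation $n$ in the tree of $R$ have length at least $e^{-vn\tau}/C_R$.

Indeed $|I|=e^{m+z(I)-vn\tau}$, and $z$ is bounded on this tree by (\ref{steer}).

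\item[(ii)] For each infinite line $I_1\supset I_2\supset\cdots$ starting at a root, the closures $\overline{I_n}$ have a common point in $G\cup E$.

Indeed they have a common point $x$ by compactness. If $x\notin E$, then $x\in I_n$ for all $n$. By (\ref{steer}) we have $|z(I_n)|\leq2\eta$ for all large $n$, and so $x\in G$ by (\ref{block}).
\end{enumerate}

\noindent$\star$ \emph{Percolation.} Given $F$, keep each vertex with probability $p$, independently of the others. A line is \emph{kept} if all its vertices are kept. We claim that
\begin{equation}\label{survive}
\text{a.s., some root is the first vertex of an infinite kept line.}
\end{equation}
The two polynomials
$$f_\pm(u):=p\,\mathbb E\big(1-(1-u)^{N_\pm}\big)$$
vanish at $0$, and $f_\pm'(0)>1$ by (\ref{super}). So there is $\epsilon\in(0,p)$ with $f_+(\epsilon)\geq\epsilon$ and $f_-(\epsilon)\geq\epsilon$.

Let $A_k(I)$ be the event that some kept line with $k$ vertices starts at $I$. It is determined by $z(I)$, by $F^I$, and by the percolation on $I$ and its descendants. By the branching property, given $\mathcal F_{n\tau}$, the families $(A_k(I))_{k\geq1}$ attached to the different vertices $I$ of generation $n$ are therefore independent. Let us show by induction on $k$ that
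\begin{equation}\label{induct}
\mathbb P\big(A_k(I)\mid\mathcal F_{n\tau}\big)\geq\epsilon\qquad\text{for all $n$ and all $I$ of generation $n$.}
\end{equation}
For $k=1$ the left side equals $p$. Next, $A_{k+1}(I)$ occurs exactly when $I$ is kept and $A_k(J)$ occurs for some child $J$ of $I$. If $N(I)$ is the number of children of $I$, independence and the induction hypothesis give
$$\mathbb P\big(A_{k+1}(I)\mid\mathcal F_{(n+1)\tau}\big)\geq p\,\big(1-(1-\epsilon)^{N(I)}\big).$$
Given $\mathcal F_{n\tau}$, the variable $N(I)$ has the law of $N_+$ or of $N_-$, according to the sign of $z(I)$. Hence
$$\mathbb P\big(A_{k+1}(I)\mid\mathcal F_{n\tau}\big)\geq\min\big(f_+(\epsilon),f_-(\epsilon)\big)\geq\epsilon,$$
which proves (\ref{induct}).

Each vertex has finitely many children. By K\"onig's lemma, the decreasing intersection $A(R):=\bigcap_kA_k(R)$ is the event that an infinite kept line starts at the root $R$. Given $\mathcal F_\tau$, the events $A(R)$ are independent and have probability at least $\epsilon$. There are infinitely many roots by Lemma~\ref{infinite}, and (\ref{survive}) follows.

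\medskip
\noindent$\star$ \emph{Covers.} By (\ref{survive}), we have $\mathbb P(\bigcup_RA(R)\mid F)=1$ a.s. As there are countably many roots, for almost every realization of $F$ some root $R$ satisfies
$$\theta:=\mathbb P\big(A(R)\mid F\big)>0.$$
Fix such a realization and such a root, so that only the percolation is random.

Let $(U_j)$ be a countable cover of $G\cup E$ by closed intervals with $0<|U_j|\leq e^{-v\tau}$. Define the integers $n_j\geq1$ by
$$e^{-v(n_j+1)\tau}<|U_j|\leq e^{-vn_j\tau}.$$
Let $S_j$ be the set of vertices of generation $n_j$, in the tree of $R$, whose closure meets $U_j$. These are disjoint intervals, of length at least $|U_j|/C_R$ by (i), and all but at most two of them lie in $U_j$. Hence $\sharp S_j\leq C_R+2$. The line from $R$ to a given vertex of $S_j$ has $n_j$ vertices, so it is kept with probability
$$p^{n_j}=p^{-1}e^{-\alpha v(n_j+1)\tau}\leq p^{-1}|U_j|^\alpha.$$
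By (ii), every infinite line starting at $R$ passes through some $S_j$. The union bound now gives
$$\theta\leq\frac{C_R+2}{p}\sum_j|U_j|^\alpha.$$
The cover was arbitrary, $E$ is countable and $\alpha>0$. We conclude that
$$\mathcal H^\alpha(G)=\mathcal H^\alpha(G\cup E)\geq\frac{p\,\theta}{C_R+2}>0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho>v$, Proposition~\ref{upper} applies with $\alpha=0$ and shows that $G$ is a.s.\ empty.

If $\rho<v$, Propositions~\ref{upper} and~\ref{lower} show that, almost surely, $\mathcal H^\alpha(G)=0$ for all rational $\alpha>1-\rho/v$, and $\mathcal H^\alpha(G)>0$ for all rational $\alpha\in(0,1-\rho/v)$. Hence $\dim G=1-\rho/v$ a.s.
\end{proof}

\end{document}
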